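\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\operatorname{RHom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Aut}{\operatorname{Aut}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\GK}{\operatorname{GKdim}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\op}{{\operatorname{op}\nolimits}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\renewcommand{\L}{\Lambda}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calO}{{\mathcal O}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

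\title{Extensions of Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin-Schelter regular algebras are conjectured to be Noetherian domains whose Gelfand-Kirillov dimension equals their global dimension. We prove this, in every dimension and over every field, for all algebras built by iterated extensions from regular algebras of dimension at most three generated in one degree and from Noetherian regular algebras satisfying a polynomial identity. These algebras are also Auslander regular and Cohen-Macaulay. Arbitrary twisted tensor products and double Ore extensions are allowed. The main step produces central elements over a finite field, using the structure of graphs of polynomial growth.
\end{abstract}

\maketitle

\section*{Introduction}

The regular algebras of Artin and Schelter \cite{ArS} share three properties with polynomial rings: finite global dimension, polynomial growth and the Gorenstein condition. It has long been conjectured that such an algebra
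\begin{enumerate}
\item[(i)] is Noetherian,
\item[(ii)] is a domain,
\item[(iii)] has Gelfand-Kirillov dimension equal to its global dimension.
\end{enumerate}
Mart\'inez-Villa and Solberg \cite{MVS} omit the growth condition and carry the notion over to non-connected algebras and to categories. In the family of examples they construct, being Noetherian is equivalent to having finite Gelfand-Kirillov dimension, and they raise this equivalence as an open problem for connected regular algebras. One implication is due to Stephenson and Zhang \cite{SZ}, and the other is (i). The conjectures hold in dimension at most three \cite{ATV1,ATV2,St}, and in dimension two (i) holds without connectedness \cite{RR}. See \cite{R} for a survey.

The standard way to prove (i)--(iii) in higher dimensions is to add one variable at a time, by an Ore extension or by a normal element. Much less is known when a whole regular algebra is added at once. Zhang and Zhang \cite{ZZ1} introduced double Ore extensions, where the added algebra has dimension two, and asked whether they preserve the Noetherian property. In dimension four they obtained an answer by means of a classification involving $26$ families \cite{ZZ2}. More generally one can form a twisted tensor product of two regular algebras \cite{CG,SZL}. The result is regular, but it comes with neither a normal element nor a leading term argument. To our knowledge (i) has been open even for twisted tensor products of two polynomial rings.

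In this paper we treat extensions in which both factors have arbitrary dimension. Suppose that $\L$ is reached from the ground field by a finite chain of extensions, and that each algebra added is either regular of dimension at most three and generated in one degree, or Noetherian regular with a polynomial identity (PI). We prove that \emph{$\L$ satisfies \emph{(i)--(iii)} and is Auslander regular and Cohen-Macaulay}. There is no restriction on the field or on the twisting. In particular the question of Zhang and Zhang has a positive answer over all these algebras, and the equivalence asked for in \cite{MVS} holds for all iterated extensions of regular algebras of dimension at most three generated in one degree. The general statement is Theorem \ref{thm:main}. It says that a class of regular algebras defined by reduction to finite fields is closed under extensions by PI factors. We do not prove the conjectures for regular algebras which admit no such decomposition.

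The proof goes through a theorem of independent interest: over a finite field, a twisted tensor product of two Noetherian PI regular algebras is finite over its centre. To find central elements we place one factor at a generic point of the other. This turns it into a non-connected algebra on an infinite set of vertices, in the spirit of the regular categories of \cite{MVS}. We show that the underlying graph has polynomial growth. Trofimov's version \cite{T} of Gromov's theorem \cite{G} then bounds the degrees of the algebraic correspondences involved, and over a finite field this forces the graph to be finite.

Several ingredients are borrowed. Deducing the Noetherian property from a reduction to finite fields is a method of Tate and Van den Bergh \cite{TV}; see also de Jong's argument in \cite{ASZ}. Bimodules are studied as correspondences in \cite{V}, and the graph of a correspondence at a generic point appears in \cite{Kr}. The use of the Frobenius map to obtain invariants of a finite equivalence relation is as in \cite{Ko}.

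Extensions are defined in Section \ref{section:1}, and Section \ref{section:2} deals with reduction to finite fields. In Section \ref{section:3} we attach a graph to a twisted tensor product and estimate its growth. The central elements are constructed in Section \ref{section:4}. Section \ref{section:5} contains the main theorem and its consequences.

Throughout $K$ is a field. Algebras called graded are connected and locally finite, modules are right modules unless otherwise stated, and $h_Y$ is the Hilbert series of $Y$. A graded algebra $\L$ is \emph{Artin-Schelter regular of dimension $d$}, or just \emph{regular}, if $\gldim\L=d$, $\GK\L<\infty$, and on both sides $\Ext^i_\L(K,\L)$ is zero for $i\neq d$ and one-dimensional for $i=d$. Degree shifts are suppressed when they play no role.

\section{Extensions and twisted tensor products}\label{section:1}

In this section we define the constructions to be studied and check that they preserve regularity.

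\begin{defin}
Let $\L$ be a graded algebra.
\begin{enumerate}
\item[(a)] Let $B$ be a graded subalgebra such that $\L$ is a free left and right $B$-module and $B_{\geq m}\L=\L B_{\geq m}$ for all $m\geq 1$. Then $\L$ is an \emph{extension of $B$ with quotient} $R=\L/B_{\geq 1}\L$.
\item[(b)] Suppose that the grading comes from a bigrading $\L=\bigoplus_{i,j\geq 0}\L_{ij}$, and let $B=\bigoplus_i\L_{i0}$ and $R=\bigoplus_j\L_{0j}$. If the multiplication maps $B\otimes_KR\to\L$ and $R\otimes_KB\to\L$ are bijective, then $\L$ is a \emph{twisted tensor product} of $B$ and $R$.
\end{enumerate}
\end{defin}

In both cases $h_\L=h_Bh_R$. If $B$ is generated in degree one, the condition on $B_{\geq m}$ only has to be checked for $m=1$. Definition (b) is symmetric in $B$ and $R$, and a twisted tensor product is an extension of either factor with quotient the other.

\begin{example}\label{exam:double}
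A graded Ore extension $B[y;\sigma,\delta]$, with $\sigma$ an automorphism, is an extension of $B$ with quotient $K[y]$. A graded double Ore extension \cite{ZZ1} is generated by $B$ and two elements $y_1,y_2$, which we take to have the same degree. It is free over $B$ on both sides, it satisfies $y_1B+y_2B+B=By_1+By_2+B$, and it has a relation
\[y_2y_1-py_1y_2-p'y_1^2\in By_1+By_2+B\]
with $p,p'$ in $K$ and $p\neq 0$. It is an extension of $B$ whose quotient is regular of dimension two.
\end{example}

The trivial module of a regular algebra is perfect, that is, it has a finite resolution by finitely generated free modules \cite[Proposition 3.1]{SZ}. In particular regular algebras are finitely presented. Part (a) of the next result is known for double Ore extensions and twisted tensor products \cite{ZZ1,SZL}. Part (b) shows that nothing is lost by asking for bijectivity on both sides.

\begin{prop}\label{prop:regular}
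Let $B$ and $R$ be regular of dimensions $n$ and $r$.
\begin{enumerate}
\item[(a)] An extension $\L$ of $B$ with quotient $R$ is regular of dimension $n+r$.
\item[(b)] Let $\L$ be a bigraded regular algebra with $B=\bigoplus_i\L_{i0}$ and $R=\bigoplus_j\L_{0j}$. If $B\otimes_KR\to\L$ is bijective, then $\L$ is a twisted tensor product of $B$ and $R$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases $R=K\Lotimes_B\L$ is a perfect $\L$-module, and hence so is $K$. Let $U=\RHom_\L(R,\L)$. Then
\[U\simeq \RHom_B(K,\L)\simeq(\L\Lotimes_BK)[-n]\quad\text{and}\quad \RHom_\L(K,\L)\simeq\RHom_R(K,U).\]

(a) Here $U[n]\simeq R$ as left $\L$-modules. Duality for perfect complexes gives an isomorphism $R=\End_\L(R)\to\End_\L(U)^\op$, so $U[n]$ is free of rank one as a right $R$-module too. Thus $\RHom_\L(K,\L)\simeq K[-n-r]$, and $K$ has projective dimension $n+r$. The other side is symmetric, and $h_\L=h_Bh_R$ gives polynomial growth.

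(b) The complex $U\Lotimes_RK\simeq\RHom_R(K,U)[r]$ has one-dimensional total cohomology. A minimal free resolution shows that $U$ is a shift of $R$. Hence $\L/\L B_{\geq1}$ has Hilbert series $h_R$, and its surjection onto $R$ is bijective. By Nakayama's Lemma $R\otimes_KB\to\L$ is onto, and it is bijective by comparison of Hilbert series.
\end{proof}

\section{Reduction to finite fields}\label{section:2}

Here we collect the desired properties in a single condition and show that it lifts from a specialization. We then single out the algebras which specialize well to finite fields.

A Noetherian graded algebra of finite global dimension has finite Gelfand-Kirillov dimension. For a finitely generated graded module this dimension is the order of the pole of the Hilbert series at $1$ (see \cite{ATV2,SZ}).

\begin{defin}
A graded algebra $\L$ has \emph{property $(*)$} if it is Noetherian of finite global dimension $d$, and every nonzero finitely generated graded left or right module $Y$, with $m=\GK Y$, satisfies
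\begin{enumerate}
\item[(1)] $\Ext^i_\L(Y,\L)=(0)$ for $i<d-m$,
\item[(2)] $\Ext^{d-m}_\L(Y,\L)$ is nonzero of Gelfand-Kirillov dimension $m$,
\item[(3)] $\GK\Ext^i_\L(Y,\L)\leq d-i$ for all $i$.
\end{enumerate}
\end{defin}

In other words, $\L$ is Auslander regular and Cohen-Macaulay; it suffices to test these conditions on graded modules \cite{L}. We need two known results.

\begin{thm}[\cite{L}]\label{thm:lev}
An algebra $\L$ with property $(*)$ is a regular domain with $\GK\L=\gldim\L$. The graded polynomial extension $\L[z]$ also has property $(*)$.
\end{thm}

\begin{thm}[\cite{StZ}]\label{thm:stz}
A Noetherian graded PI algebra of finite global dimension has property $(*)$. It is a finite module over its centre and a maximal order. In particular its centre is an integrally closed affine domain.
\end{thm}

Let $B$ be as in Theorem \ref{thm:stz}, of dimension $n$, and let $P=K[z_1,\dots,z_n]$ be a central graded polynomial subalgebra over which $B$ is finite. We note that
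\begin{equation}\label{eq:free}
B\text{ is a free }P\text{-module}.
\end{equation}
Indeed $\RHom_P(K,B)\simeq\RHom_B(K\Lotimes_PB,B)$, and $K\Lotimes_PB$ has finite dimensional homology. So $\Ext^i_P(K,B)=(0)$ for $i<n$, and the Auslander-Buchsbaum formula applies.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item[(a)] Let $V$ be a valuation ring of $K$ with residue field $k$, and let $\L_V$ be a connected graded $V$-algebra whose homogeneous components are free of finite rank. If $\bar\L=\L_V\otimes_Vk$ has property $(*)$, then so does $\L=\L_V\otimes_VK$.
\item[(b)] Let $K'$ be an extension field of $K$. If $\L\otimes_KK'$ has property $(*)$, then so does $\L$. The converse holds if $K$ is algebraically closed.
\item[(c)] Let $\L=F^0\supseteq F^1\supseteq\cdots$ be a multiplicative filtration by graded subspaces which reaches zero in each degree. If $\gr\L$ has property $(*)$, then so does $\L$.
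\end{enumerate}
\end{lem}
\begin{proof}
(a) Finitely generated torsion free $V$-modules are free. So for a graded one-sided ideal $J$ of $\L$, the intersection $J\cap\L_V$ is a direct summand of $\L_V$ in each degree. Its image in $\bar\L$ is a one-sided ideal with Hilbert series $h_J$. Strictly ascending chains therefore give strictly ascending chains, and $\L$ is Noetherian.

Let $Y$ be a finitely generated graded $\L$-module. Let $Y_V$ be the $\L_V$-submodule spanned by a finite set of homogeneous generators, and put $\bar Y=Y_V\otimes_Vk$. Then $h_{\bar Y}=h_Y$. By Nakayama's Lemma, applied in each degree, a minimal free resolution of $\bar Y$ lifts to a free resolution of $Y_V$. Hence $Y$ has projective dimension at most $d=\gldim\bar\L$. Dualizing the resolution, we find
\[\dim_K\Ext^i_\L(Y,\L)_j\leq\dim_k\Ext^i_{\bar\L}(\bar Y,\bar\L)_j\]
for all $i$ and $j$, and the alternating sums over $i$ agree. The inequalities give (1) and (3), and then the equality of the alternating sums gives (2). The case $Y=K$ shows that $\gldim\L=d$.

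(b) The first claim holds because $\Ext$ and Hilbert series are compatible with field extension, which is faithfully flat. If $K$ is algebraically closed, there is a valuation ring $V$ of $K'$ containing $K$ and with residue field $K$. Apply (a) to $\L\otimes_KV$.

(c) Take $V=K[t]_{(t)}$ and $\L_V=\sum_mF^m\otimes_Kt^{-m}V$ inside $\L\otimes_KK(t)$. Its reduction is $\gr\L$, so (a) and (b) apply.
\end{proof}

Call a valuation ring of $K$ \emph{arithmetic} if its residue field is algebraic over a finite field. Every finite subset of $K$ lies in such a ring. For the subring it generates has a homomorphism to a finite field, and this extends to a place of $K$ with values in the algebraic closure. A statement holds for \emph{almost all} $V$ if it holds for all arithmetic $V$ containing some fixed finite subset of $K$.

Fix a finite homogeneous presentation of $\L$. If $V$ contains the coefficients of the relations, let $\L_V$ be the $V$-algebra with the same presentation. The \emph{reduction} $\bar\L$ is obtained from $\L_V$ by extending scalars to the algebraic closure of the residue field. We have $h_\L\leq h_{\bar\L}$ coefficientwise, and equality implies that the components of $\L_V$ are free. Two presentations give isomorphic reductions for almost all $V$.

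\begin{defin}
A finitely presented graded algebra $\L$ has \emph{good reduction} if, for almost all $V$, the algebra $\bar\L$ has Hilbert series $h_\L$ and property $(*)$. It has \emph{PI reduction} if in addition $\bar\L$ is PI for almost all $V$.
\end{defin}

By Lemma \ref{lem:lift}, an algebra with good reduction has property $(*)$. An algebra with PI reduction need not be PI, as a generic quantum plane shows.

\begin{prop}\label{prop:blocks}
The following algebras have PI reduction.
\begin{enumerate}
\item[(a)] Regular algebras of dimension at most three generated in one degree.
\item[(b)] Noetherian PI regular algebras.
\end{enumerate}
\end{prop}
\begin{proof}
(a) We may rescale so that the generators have degree one. Dimensions zero and one are clear. In dimension two the relation is a nondegenerate bilinear form in two variables, and it remains so for almost all $V$. Then $\bar\L$ is a twist of a polynomial ring by a linear automorphism, which has finite order. So $\bar\L$ is Noetherian, regular and PI.

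In dimension three the regular algebras are exactly the nondegenerate standard algebras \cite[Theorem 1]{ATV1}. Being standard is expressed by a matrix identity involving an invertible scalar matrix. Nondegeneracy says that certain minors have no common zero. Both conditions persist for almost all $V$, so $\bar\L$ is regular with the same Hilbert series. By \cite[Theorem 7.1]{ATV2} it is finite over its centre provided that the automorphism $\sigma$ of its point scheme has finite order. This scheme is a projective curve, $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, so a power of $\sigma$ fixes the numerical class of an ample sheaf. That power lies in a group scheme of finite type and is defined over a finite field, so it has finite order. Now use Theorem \ref{thm:stz}.

(b) By Theorem \ref{thm:stz} and \eqref{eq:free}, $\L$ is finite and free over a central polynomial algebra $K[z_1,\dots,z_n]$. The multiplication table and the augmented minimal resolution of $K$ are defined over a finitely generated subring $O$ of $K$. The homology of the resulting complex is finitely generated over $O[z_1,\dots,z_n]$ and is $O$-torsion. It vanishes after inverting one element of $O$. A bounded exact complex of flat $O$-modules stays exact under any base change. Thus almost all reductions have Hilbert series $h_\L$, have finite global dimension and are finite over a central polynomial algebra. Theorem \ref{thm:stz} completes the proof.
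\end{proof}

\section{The graph of a twisted tensor product}\label{section:3}

We now attach a vertex-transitive graph to a twisted tensor product with a PI factor. The goal of the section is to show that this graph has polynomial growth.

In this section and the next, $\L$ is a twisted tensor product of $B$ and $R$, and we assume the following.
\begin{enumerate}
\item[(H1)] $B$ is a domain which is a finite module over its centre $Z$, and $Z$ is an integrally closed affine domain.
\item[(H2)] $R$ has finite global dimension, and $R\otimes_K\Omega$ is a Noetherian domain for every algebraically closed extension field $\Omega$ of $K$.
\end{enumerate}
Then $R$ has polynomial growth. Choose $e$ such that $R$ is generated in degrees at most $e$. The space $M_j=\bigoplus_i\L_{ij}$ is a $B$-bimodule, free of rank $\dim_KR_j$ on each side.

Let $F$ be the field of fractions of $Z$ and $\Omega$ an algebraic closure of $F$. The algebra $F\otimes_ZB$ is a central division algebra over $F$, say of dimension $N^2$. The function
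\[v(m)=N^2\sum_{j\leq m}\dim_KR_j\]
is bounded by a polynomial. Let $X$ be the set of $K$-embeddings $F\to\Omega$, and let $\varphi_0$ in $X$ be the inclusion. The group $G=\Aut(\Omega/K)$ acts transitively on $X$, and the stabilizer of $\varphi_0$ is $\Aut(\Omega/F)$.

For $\varphi$ in $X$, the algebra $\Omega\otimes_{\varphi,Z}B$ is a matrix algebra of size $N$. Regard its simple module $S_\varphi$ as a module over $B_\Omega=\Omega\otimes_KB$. Call a finite dimensional $B_\Omega$-module \emph{generic} if all nonzero elements of $Z$ act bijectively on it. Equivalently, all its composition factors have the form $S_\varphi$. Subquotients of generic modules are generic, and the dimension of a generic module is divisible by $N$.

\begin{lem}\label{lem:generic}
If $Y$ is generic, then $Y\otimes_BM_j$ is generic.
\end{lem}
\begin{proof}
Right multiplication by a nonzero element of $Z$ is injective on $M_j$. It is therefore bijective on the finite dimensional left $F$-vector space $F\otimes_ZM_j$. Since $Y\otimes_BM_j=Y\otimes_B(F\otimes_ZM_j)$, the claim follows.
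\end{proof}

For $\varphi,\psi$ in $X$, write $\varphi\to_j\psi$ if $\Omega\otimes_{Z\otimes_KZ}M_j\neq(0)$, where $Z\otimes_KZ$ maps to $\Omega$ by $\varphi$ on the left factor and by $\psi$ on the right. This relation is $G$-invariant, and $\varphi\to_0\varphi$. It says that $\psi$ is a joint eigenvalue for the right action of $Z$ on $\Omega\otimes_{\varphi,Z}M_j$, a space of dimension $N^2\dim_KR_j$. That space is a direct sum of $N$ copies of $S_\varphi\otimes_BM_j$. Hence $\varphi\to_j\psi$ if and only if $S_\psi$ is a composition factor of $S_\varphi\otimes_BM_j$.

Counting eigenvalues, we see that for a fixed $\varphi$ there are at most $v(m)$ elements $\psi$ with $\varphi\to_j\psi$ for some $j\leq m$. The same bound holds with $\psi$ fixed and $\varphi$ varying.

The multiplication $M_i\otimes_BM_j\to M_{i+j}$ usually has a kernel, so it is not obvious that arrows can be composed. This is where the regularity of $R$ enters.

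\begin{prop}\label{prop:compose}
If $\varphi\to_i\psi$ and $\psi\to_j\chi$, then $\varphi\to_{i+j}\chi$.
\end{prop}
\begin{proof}
Consider the graded module
\[P_\varphi=S_\varphi\otimes_B\L=\bigoplus_{j\geq0}S_\varphi\otimes_BM_j\]
over $\Omega\otimes_K\L$, where $B$ acts in degree zero. It is free of rank $N$ over the Noetherian domain $R_\Omega=\Omega\otimes_KR$. We claim that every nonzero graded submodule $Y$ has rank $N$ over $R_\Omega$.

A finite free resolution of $Y$ over $R_\Omega$ gives $h_Y=q(t)h_R$, where $q$ is a polynomial and $q(1)$ is the rank of $Y$. Each $Y_j$ is generic by Lemma \ref{lem:generic}, so all coefficients of $h_Y$ are divisible by $N$. As $h_R$ is a unit in $\mathbb Z[[t]]$, the same is true of $q$. Thus the rank of $Y$ is a multiple of $N$. It is at most $N$, and it is positive because $Y$ is torsion free. This proves the claim.

The generalized eigenspace of $\psi$ in $S_\varphi\otimes_BM_i$ is a nonzero submodule all of whose composition factors are $S_\psi$. So it contains a copy of $S_\psi$, and we obtain a nonzero homomorphism $P_\psi\to P_\varphi$ of degree $i$. Its image has rank $N$ by the claim. Its kernel then has rank zero and vanishes. Hence $S_\psi\otimes_BM_j$ embeds in $S_\varphi\otimes_BM_{i+j}$, and the latter has $S_\chi$ as a composition factor.
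\end{proof}

Write $\varphi\to\psi$ if $\varphi\to_j\psi$ for some $j\leq e$. Let $D_m(\varphi)$ be the set of elements reached from $\varphi$ along at most $m$ such arrows. Its cardinality $f(m)$ does not depend on $\varphi$. By Proposition \ref{prop:compose} we have $f(m)\leq v(em)$, and each element of $X$ lies in $D_m(\varphi)$ for at most $v(em)$ choices of $\varphi$.

Join two distinct elements of $X$ by an edge if there is an arrow between them in either direction. Let $\calG$ be the connected component of $\varphi_0$. It is locally finite, and its stabilizer in $G$ acts transitively on its vertices. So far we only control directed paths. A F\o lner type argument takes care of the others.

\begin{prop}\label{prop:growth}
The graph $\calG$ has polynomial growth.
\end{prop}
\begin{proof}
If $\varphi\to\psi$, then $D_{m-1}(\psi)\subseteq D_m(\varphi)\cap D_m(\psi)$. Therefore each of $D_m(\varphi)\setminus D_m(\psi)$ and $D_m(\psi)\setminus D_m(\varphi)$ has at most $f(m)-f(m-1)$ elements.

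For large $n$ there is an $m$ with $1\leq m\leq n^2$ and
\[n\bigl(f(m)-f(m-1)\bigr)<f(m).\]
For otherwise $v(en^2)\geq f(n^2)\geq(1+1/n)^{n^2}\geq2^n$. If $\psi$ has distance at most $n$ from $\varphi_0$, then $D_m(\varphi_0)\setminus D_m(\psi)$ has fewer than $f(m)$ elements. So $D_m(\psi)$ meets $D_m(\varphi_0)$. There are at most $v(en^2)$ choices for a common element, and each of them allows at most $v(en^2)$ choices for $\psi$. Hence the ball of radius $n$ has at most $v(en^2)^2$ vertices.
\end{proof}

\begin{thm}[\cite{T}]\label{thm:trofimov}
Let $\calG$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Then its vertex set has an $\Aut(\calG)$-invariant partition into finite blocks with the following property. The permutation group induced by $\Aut(\calG)$ on the set of blocks is finitely generated and virtually nilpotent, and it has finite point stabilizers.
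\end{thm}

We only use the finiteness of the blocks and of the stabilizers.

\begin{cor}\label{cor:separable}
There is a constant $c$ such that, for every vertex $\psi$ of $\calG$ and every $z$ in $Z$, the element $\psi(z)$ has at most $c$ conjugates over $F$.
\end{cor}
\begin{proof}
The group $\Aut(\Omega/F)$ acts on $\calG$ and fixes $\varphi_0$. By Proposition \ref{prop:growth} and Theorem \ref{thm:trofimov}, the size of any of its orbits is at most the size of a block times the order of a block stabilizer in the induced group.
\end{proof}

\section{Central elements over a finite field}\label{section:4}

We keep the notation of Section \ref{section:3} and assume in addition that $K$ is a finite field of characteristic $p$. We show that only finitely many vertices can be reached from $\varphi_0$, and we construct central elements by symmetrizing over them.

Put $\calO(\varphi)=\bigcup_mD_m(\varphi)$ and $\calO=\calO(\varphi_0)$. The graph does not detect inseparable extensions, so these need a separate argument. Let $L_\varphi$ be the separable closure of $\varphi(F)$ in $\Omega$.

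\begin{lem}\label{lem:inseparable}
There is a power $q_0$ of $p$ such that $\psi(z)^{q_0}$ is separable over $F$ for all $\psi$ in $\calO$ and all $z$ in $Z$.
\end{lem}
\begin{proof}
Let $L_{\varphi,m}$ be the compositum of the fields $L_\psi$ with $\psi$ in $D_m(\varphi)$. For such a $\psi$ we have $\varphi\to_j\psi$ for some $j\leq em$. So $\psi(z)$ is an eigenvalue of a matrix over $\varphi(F)$ of size at most $v(em)$. If $q$ is the largest power of $p$ not exceeding $v(em)$, then $\psi(F)$ lies in the separably closed field $L_\varphi^{1/q}$. Hence $L_{\varphi,m}\subseteq L_\varphi^{1/q}$, and
\[[L_{\varphi,m}:L_\varphi]\leq q^\delta\leq v(em)^\delta,\]
where $\delta$ is the transcendence degree of $F$ over $K$.

This bound is polynomial in $m$, whereas each proper inclusion $L_{\varphi,m}\subset L_{\varphi,m+1}$ at least doubles the degree. So $L_{\varphi,m}=L_{\varphi,m+1}$ for some $m$. By transitivity the same $m$ works for every $\varphi$. Now $L_{\varphi,m+2}$ is the compositum of the fields $L_{\psi,m+1}=L_{\psi,m}$ with $\psi$ in $D_1(\varphi)$, and thus it equals $L_{\varphi,m+1}$. By induction the chain is constant from $m$ on. All $\psi(F)$ with $\psi$ in $\calO$ therefore lie in a single field $L_{\varphi_0}^{1/q_0}$.
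\end{proof}

\begin{prop}\label{prop:finite}
Let $z$ in $Z$ be homogeneous of positive degree, and grade $Z[T]$ by $\deg T=\deg z$. For $\psi$ in $\calO$, the minimal polynomial of $\psi(z)$ over $F$ is a homogeneous element of $Z[T]$. The set $\calO$ is finite.
\end{prop}
\begin{proof}
Choose $j$ with $\varphi_0\to_j\psi$. Right multiplication by $z$ is a homogeneous endomorphism of the finitely generated graded left $Z$-module $M_j$. By the Cayley-Hamilton theorem it satisfies a monic homogeneous polynomial in $Z[T]$, and $\psi(z)$ is a root of this polynomial. Its monic factors over $F$ lie in $Z[T]$, since $Z$ is integrally closed. They are homogeneous, since $Z[T]$ is a graded domain. This gives the first claim.

By Corollary \ref{cor:separable} and Lemma \ref{lem:inseparable}, the minimal polynomial has degree at most $cq_0$ in $T$. The homogeneous components of $Z$ are finite sets, so there are only finitely many such polynomials. Hence $\psi(z)$ takes finitely many values as $\psi$ runs through $\calO$. Apply this to a finite set of homogeneous generators of $Z$.
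\end{proof}

\begin{thm}\label{thm:central}
Let $K$ be a finite field, and let $\L$ be a twisted tensor product of algebras $B$ and $R$ satisfying \emph{(H1)} and \emph{(H2)}. Then $B$ is a finite module over a finitely generated graded subalgebra $C$ which is central in $\L$.
\end{thm}
\begin{proof}
Let $\gamma$ be an element of $G$ with $\gamma\varphi_0$ in $\calO$. Then $\gamma\calO=\calO(\gamma\varphi_0)\subseteq\calO$, and equality holds because $\calO$ is finite. For a homogeneous $z$ in $Z$ of positive degree, it follows that $\gamma$ fixes the polynomial
\[\Phi_z(T)=\prod_{\psi\in\calO}\bigl(T-\psi(z)\bigr).\]
In particular $\Aut(\Omega/F)$ fixes $\Phi_z$, so $\Phi_z^q$ lies in $F[T]$ for some power $q$ of $p$. By Proposition \ref{prop:finite}, $\Phi_z^q$ is a homogeneous element of $Z[T]$.

Let $a$ be a coefficient of $\Phi_z^q$. Every $\psi$ in $\calO$ has the form $\gamma\varphi_0$ with $\gamma$ as above, so $\psi(a)=\gamma(a)=a$. Let $j\leq e$. By Lemma \ref{lem:generic}, all joint eigenvalues of the right action of $Z$ on $\Omega\otimes_{\varphi_0,Z}M_j$ are elements of $X$, and they lie in $\calO$ by definition. So right multiplication by $a$ has the single eigenvalue $a$ on this space. As $M_j$ embeds in it, the operator $m\mapsto ma-am$ is nilpotent on $M_j$. In characteristic $p$, the $q'$-th power of this operator is $m\mapsto ma^{q'}-a^{q'}m$ for every power $q'$ of $p$. For large $q'$ the element $a^{q'}$ therefore commutes with $M_0,\dots,M_e$. These generate $\L$, so $a^{q'}$ is central.

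Thus for large $q'$ the monic polynomial $\Phi_z^{qq'}$ has homogeneous coefficients which are central in $\L$, and it has $z$ as a root. Let $z$ run through a finite set of homogeneous generators of $Z$, and let $C$ be generated by the resulting coefficients. Then $Z$ is finite over $C$, and so is $B$.
\end{proof}

\begin{example}
Let $R=K[y]$ and $\L=B[y;\sigma]$. The arrows are given by composition with $\sigma$ or $\sigma^{-1}$, according to convention, and the theorem reflects the fact that a graded automorphism over a finite field has finite order. The quantum plane with a parameter of infinite order shows that the theorem fails over other fields. This is why we return to an arbitrary field by means of Lemma \ref{lem:lift}, and do not try to lift the central elements.
\end{example}

\section{Noetherian extensions}\label{section:5}

We are now in a position to prove the main theorem. The first step is to derive property $(*)$ from the central elements of Section \ref{section:4}.

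\begin{prop}\label{prop:closedfield}
Let $k$ be the algebraic closure of a finite field. Let $\L$ be a twisted tensor product over $k$ of algebras $B$ and $R$ with property $(*)$, and assume that $B$ is PI. Then $\L$ has property $(*)$. If $R$ is also PI, then $\L$ is a finite module over its centre.
\end{prop}
\begin{proof}
Let $n=\gldim B$ and $d=n+\gldim R$. By Proposition \ref{prop:regular}, $\L$ is regular of dimension $d$. It has a finite bihomogeneous presentation, whose coefficients lie in a finite subfield of $k$. So $\L$ comes by extension of scalars from a twisted tensor product over that subfield. Its factors satisfy (H1) and (H2), by Lemma \ref{lem:lift}~(b) and Theorems \ref{thm:lev} and \ref{thm:stz}. By Theorem \ref{thm:central} and Noether normalization, $B$ is finite over a graded polynomial subalgebra $P=k[z_1,\dots,z_n]$ which is central in $\L$. If $R$ is PI, the same holds for $R$ by symmetry, and $\L=BR$ is finite over its centre.

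The subalgebra $\Sigma=PR$ is a polynomial extension of $R$, so it has property $(*)$ and global dimension $d$. By \eqref{eq:free}, $\L$ is a finite free $\Sigma$-module on each side. In particular $\L$ is Noetherian. Put $\omega=\Hom_\Sigma(\L,\Sigma)$. For every finitely generated graded $\L$-module $Y$ we have
\[\Ext^i_\L(Y,\omega)\simeq\Ext^i_\Sigma(Y,\Sigma).\]
Since $\L$ is regular, $\Tor^\L_i(\omega,k)\simeq\Ext^{d-i}_\L(k,\omega)$; see \cite[Proposition 1.2 (c)]{MVS}. Taking $Y=k$, we conclude that $\omega$ is free of rank one over $\L$. Hence $\Ext^i_\L(Y,\L)$ and $\Ext^i_\Sigma(Y,\Sigma)$ have the same Hilbert series up to a shift. Conditions (1)--(3) therefore pass from $\Sigma$ to $\L$. Left modules are treated in the same way.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be any field, and let $\L$ be an extension of $B$ with quotient $R$. Assume that one of $B$ and $R$ has PI reduction and that the other has good reduction.
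\begin{enumerate}
\item[(a)] The algebra $\L$ has good reduction. In particular it is a Noetherian, Auslander regular and Cohen-Macaulay domain with $\GK\L=\gldim\L$.
\item[(b)] If $\L$ is a twisted tensor product and both factors have PI reduction, then $\L$ has PI reduction.
\end{enumerate}
\end{thm}
\begin{proof}
Both $B$ and $R$ are regular, so $\L$ is finitely presented by Proposition \ref{prop:regular}. Choose finitely many homogeneous generators $b_j$ of $B$, and homogeneous elements $r_i$ of $\L$ which lift finitely many generators of $R$. The \emph{weight} of a word in these letters is the sum of the degrees of the letters $b_j$ occurring in it. Below $\beta$ denotes a word in the $b_j$ and $\rho$ a word in the $r_i$.

By Nakayama's Lemma, $\L$ is spanned by the products $\beta\rho$, and also by the products $\rho\beta$. Since $B_{\geq m}\L=\L B_{\geq m}$, we can choose a finite presentation of $\L$ which includes the following relations.
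\begin{enumerate}
\item[(i)] The defining relations of $B$.
\item[(ii)] For each defining relation of $R$, an identity expressing its value on the $r_i$ as a linear combination of words of positive weight.
\item[(iii)] For all $i$ and $j$, identities expressing $r_ib_j$ as a linear combination of words $\beta\rho$, and $b_jr_i$ as a linear combination of words $\rho\beta$, with $\deg\beta\geq\deg b_j$ throughout.
\end{enumerate}

Let $V$ be an arithmetic valuation ring containing all the coefficients, and such that $\bar B$ and $\bar R$ have the properties in the hypothesis. This holds for almost all $V$. Let $F^m$ be the span in $\bar\L$ of the words of weight at least $m$. The algebra $\gr\bar\L$ is bigraded by the weight and by the degree minus the weight. By (i) and (ii) it receives homomorphisms from $\bar B$ and $\bar R$, whose images generate it. By (iii) and induction on the degree, the multiplication maps
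\[\bar B\otimes\bar R\to\gr\bar\L\quad\text{and}\quad\bar R\otimes\bar B\to\gr\bar\L\]
are onto. Therefore
\[h_{\bar\L}=h_{\gr\bar\L}\leq h_Bh_R=h_\L\leq h_{\bar\L}.\]
So equality holds throughout, and $\gr\bar\L$ is a twisted tensor product of $\bar B$ and $\bar R$.

The notion of twisted tensor product is symmetric, so Proposition \ref{prop:closedfield} applies whichever factor is PI. Thus $\gr\bar\L$ has property $(*)$, and so does $\bar\L$ by Lemma \ref{lem:lift}~(c). This shows that $\L$ has good reduction. The rest of (a) follows from Lemma \ref{lem:lift} and Theorem \ref{thm:lev}.

In case (b) we can choose all the relations bihomogeneous. Then $\bar\L\simeq\gr\bar\L$, which is PI by Proposition \ref{prop:closedfield}.
\end{proof}

Induction and Proposition \ref{prop:blocks} give the result announced in the introduction.

\begin{cor}\label{cor:iterated}
Let $K=\L^{(0)}\subseteq\L^{(1)}\subseteq\cdots\subseteq\L^{(s)}=\L$ be graded algebras, where $\L^{(i)}$ is an extension of $\L^{(i-1)}$ with quotient $R^{(i)}$. Assume that every $R^{(i)}$ has PI reduction. This is so if each $R^{(i)}$ is regular of dimension at most three and generated in one degree, or is Noetherian, PI and regular. Then $\L$ has good reduction. It is a Noetherian, Auslander regular and Cohen-Macaulay domain, and
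\[\GK\L=\gldim\L=\sum_i\gldim R^{(i)}.\]
\end{cor}

For instance, every twisted tensor product of two polynomial rings has these properties. By Proposition \ref{prop:regular}~(b), it is enough to know that the product is regular and that the multiplication map is bijective on one side. Next we return to the question of Zhang and Zhang.

\begin{cor}\label{cor:double}
Let $B$ have good reduction, as do all the algebras in Corollary \emph{\ref{cor:iterated}}. Then every graded double Ore extension of $B$ by two variables of the same degree has good reduction, and so is a Noetherian, Auslander regular and Cohen-Macaulay domain. Over the algebraic closure of a finite field this applies to every Noetherian, Auslander regular and Cohen-Macaulay graded algebra $B$.
\end{cor}
\begin{proof}
Combine Example \ref{exam:double}, Proposition \ref{prop:blocks} and Theorem \ref{thm:main}. The algebraic closure of a finite field is its own only valuation ring, so over this field good reduction is the same as property $(*)$.
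\end{proof}

Over a general field, our method leaves this question open for a Noetherian base which is not known to have good reduction. We know of no regular algebra which fails to have PI reduction.

Finally we drop the growth condition, as in \cite{MVS}. The algebras $R^{(i)}$ below may for example be the algebras $K\langle x_1,\dots,x_n\rangle/(x_1^2+\cdots+x_n^2)$ with $n\geq2$ considered there.

\begin{cor}
Let $\L$ be reached from $K$ by a finite chain of extensions with quotients $R^{(i)}$. Assume that each $R^{(i)}$ is generated in one degree, has global dimension at most three and satisfies the Gorenstein condition. Then $\L$ is Noetherian if and only if it has finite Gelfand-Kirillov dimension.
\end{cor}
\begin{proof}
If $\GK\L$ is finite, then $h_\L=\prod_ih_{R^{(i)}}$ shows that each $R^{(i)}$ has polynomial growth, and Corollary \ref{cor:iterated} applies. The proof of Proposition \ref{prop:regular}~(a) shows, without any assumption on growth, that $\L$ has finite global dimension. So if $\L$ is Noetherian, then $\GK\L$ is finite by \cite{SZ}.
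\end{proof}

\end{document}
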